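\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}

\title{A short proof that the Wiener-Hopf compactification of a symmetric cone is an order interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a finite dimensional Euclidean Jordan algebra and its cone of squares $Q$. Sundar proved that the order interval $[-1,1]$, with an explicit action of $Q$, is the Wiener-Hopf compactification of $Q$. We give a short proof that uses only the spectral theorem and the basic properties of the quadratic representation. The points at infinity need no separate analysis.
\end{abstract}

\noindent{\bf AMS Classification No.:} Primary 46L80; Secondary 17C20.

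\section{Introduction}

Fix a closed convex cone $C\subset\mathbb{R}^n$ with non-empty interior. Compressing to $L^2(C)$ the operators of convolution by functions in $C_c(\mathbb{R}^n)$ gives the Wiener-Hopf operators, which generate a $C^*$-algebra $\mathcal{W}(C)$. Muhly and Renault \cite{MR82} and Nica \cite{Nic87} realised $\mathcal{W}(C)$ as the reduced $C^*$-algebra of a groupoid. Its unit space, the Wiener-Hopf compactification of $C$, is the weak$^*$ closure of $\{1_{a-C}:a\in C\}$ in $L^\infty(\mathbb{R}^n)$. This space is studied further in \cite{HN95} and \cite{AJ07}, and Renault and Sundar \cite{RS15} characterised it by axioms on the action of $C$.

Now take the cone of squares $Q$ of a Euclidean Jordan algebra, with interior $\Omega$ and quadratic representation $P$. The points of its compactification were listed in \cite{MR82}, and special Jordan algebras were treated by the Cayley transform in \cite{Sun15}. The general result is due to Sundar \cite[Theorem 3.6]{Sun17}: the compactification is the interval $X=\{u:-1\le u\le 1\}$, on which $a\in\Omega$ acts by
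\begin{equation}\label{formula}
u\boxplus a=1-2\widetilde{u}+2P(\widetilde{u})(\widetilde{u}+a^{-1})^{-1},
\qquad \widetilde{u}:=\frac{1-u}{2}.
\end{equation}
His proof is the only one known to us that covers all Euclidean Jordan algebras. Most of its work goes into computing the action at the points at infinity, where $\widetilde{u}$ is singular. This is done through the Peirce decomposition and an identity for compressed inverses, which is proved with mutations, power series and a connectedness argument \cite[Lemmas 3.3 and 3.4]{Sun17}. Injectivity and the axioms are then derived from that computation. A further lemma extends the action from $\Omega$ to $Q$.

Here we show that none of these steps is needed. In the variable $w=\widetilde{u}$, translation by $a$ is $T_a(w)=(w^{-1}+a)^{-1}$, and a single formula extends this continuously to all $w,a\in Q$. Two observations then suffice.
\begin{enumerate}
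\item[(1)] Translation by the identity element is $T_1(w)=1-(1+w)^{-1}$, which is plainly an order embedding. Every $T_a$ is a factor of an iterate of $T_1$, so every $T_a$ is injective.
\item[(2)] The image of $[0,1]$ under $T_a$ is the order interval $[0,(1+a)^{-1}]$. This turns each axiom into a statement about inequalities.
\end{enumerate}

Several ingredients come from earlier work. From \cite{Sun17} we keep the plan of checking the axioms, the use of density and of Hua's identity to match (\ref{formula}) with translation, and the description of the open sets in (C1) below. The element $T_a(w)$ is the parallel sum \cite{AD69} of $w$ and $a^{-1}$ when $a\in\Omega$, and it is a quasi-inverse in the sense of Jordan theory \cite{Loo75}; the identities we prove for it are classical. The correspondence $w\mapsto w^{-1}-1$ between the invertible part of $[0,1]$ and the cone was used to study order isomorphisms by Drnov\v{s}ek \cite{Drn18} and by Roelands and Wortel \cite{RW19}. Observation (2) is close to work of Lawson and Lim \cite{LL00}, who show that compressions of $\Omega$ preserve the order on its conformal closure and carry that closure into order intervals. No result of these papers is assumed in our proof.

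\section{Preliminaries}

Throughout, $V$ is a finite dimensional real Euclidean Jordan algebra with identity $1$, $Q$ is its cone of squares and $\Omega$ is the interior of $Q$.

An \emph{injective action} of $Q$ on a compact Hausdorff space $Z$ is a continuous map $Z\times Q\ni(z,a)\mapsto z\cdot a\in Z$ such that $z\cdot 0=z$, $(z\cdot a)\cdot b=z\cdot(a+b)$, and each map $z\mapsto z\cdot a$ is injective. Given such an action and $z\in Z$, put
\[
A_z:=\{a-b: a,b\in Q \text{ and } z\cdot a\in Z\cdot b\}.
\]
The following is \cite[Definition 2.2]{Sun17} for the pair $(Q,V)$. It is based on \cite[Theorem 4.3 and Proposition 5.1]{RS15}.

\begin{dfn}\label{definition}
A compact Hausdorff space $Z$ with an injective action of $Q$ is the Wiener-Hopf compactification of $Q$ when the following hold.
\begin{enumerate}
\item[(C1)] The set $\bigcup_{b\in\Omega}Z\cdot(a+b)$ is open in $Z$ for every $a\in Q$.
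\item[(C2)] Some point $z_0\in Z$ has a dense orbit $z_0\cdot Q$ and satisfies $A_{z_0}=Q$.
\item[(C3)] The map $z\mapsto A_z$ is injective.
\end{enumerate}
\end{dfn}

We turn to Jordan algebras. The notations $x\le y$ and $x<y$ mean $y-x\in Q$ and $y-x\in\Omega$ respectively. Order intervals are written $[x,y]:=\{v:x\le v\le y\}$ and $(x,y]:=\{v:x<v\le y\}$. The quadratic representation is $P(s)y:=2s(sy)-s^2y$. We use two groups of textbook facts; see \cite[II.3, III.1 and III.2]{FK94}.
\begin{enumerate}
\item[(J1)] By the spectral theorem, rational identities and inequalities in a single element can be checked on its eigenvalues. The set $Q$ is a closed convex cone with $Q\cap-Q=\{0\}$, and $[0,1]$ is compact. The interior $\Omega$ is dense in $Q$ and consists of the invertible elements of $Q$. Inversion $\Omega\to\Omega$ and the square root $Q\to Q$ are continuous.
\item[(J2)] For $s\in\Omega$, the linear map $P(s)$ is invertible and $P(s)\Omega=\Omega$. Moreover $P(s)1=s^2$, $P(s)^2=P(s^2)$ and
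\[
(P(s)y)^{-1}=P(s)^{-1}y^{-1}\qquad(y\in\Omega).
\]
By continuity, $P(s)Q\subset Q$ for all $s\in Q$.
\end{enumerate}
They imply that inversion reverses the order:
\begin{enumerate}
\item[(J3)] For $p,q\in\Omega$, we have $p\le q$ if and only if $q^{-1}\le p^{-1}$, and likewise for $<$.
\end{enumerate}
Indeed, with $c:=P(\sqrt{p})^{-1}q$, the two inequalities are equivalent to $1\le c$ and $c^{-1}\le 1$ by (J2), and these are equivalent to each other by (J1).

\section{The Wiener-Hopf compactification of a symmetric cone}

For $w,a\in Q$, define
\begin{equation}\label{T}
T_a(w):=P(\sqrt{w})\big(1+P(\sqrt{w})a\big)^{-1}.
\end{equation}
Since $1+P(\sqrt{w})a\in\Omega$, the map $(w,a)\mapsto T_a(w)$ is well defined and continuous from $Q\times Q$ to $Q$. When $w$ is invertible, $1+P(\sqrt{w})a=P(\sqrt{w})(w^{-1}+a)$, so (J2) gives
\begin{equation}\label{inverse}
T_a(w)=(w^{-1}+a)^{-1}\qquad(w\in\Omega,\ a\in Q).
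\end{equation}

\begin{ppsn}\label{identities}
For all $w,a,b\in Q$,
\begin{enumerate}
\item[(1)] $T_0(w)=w$ and $T_b(T_a(w))=T_{a+b}(w)$,
\item[(2)] $T_1(w)=1-(1+w)^{-1}$, and
\item[(3)] $T_a(w)=w-P(w)(w+a^{-1})^{-1}$ if $a\in\Omega$.
\end{enumerate}
\end{ppsn}
\textit{Proof.} Every expression here is continuous in $w\in Q$, so we may assume that $w\in\Omega$. Then the first two assertions are immediate from (\ref{inverse}). The third is Hua's identity. To check it, put $s:=\sqrt{w}$ and $c:=P(s)a\in\Omega$. By (J2), $w+a^{-1}=P(s)(1+c^{-1})$, and hence $P(w)(w+a^{-1})^{-1}=P(s)(1+c^{-1})^{-1}$. Now apply $P(s)$ to the one-variable identity $(1+c)^{-1}=1-(1+c^{-1})^{-1}$. \hfill$\Box$

\begin{lmma}\label{injective}
For $w,z\in Q$, we have $T_1(w)\le T_1(z)$ if and only if $w\le z$. The map $T_a:Q\to Q$ is injective for every $a\in Q$.
\end{lmma}
\textit{Proof.} The first statement follows from Proposition \ref{identities}(2) and (J3). In particular $T_1$ is injective. Given $a\in Q$, choose an integer $n\ge1$ with $a\le n1$. Then $T_{n1-a}\circ T_a=(T_1)^n$ is injective, and therefore so is $T_a$. \hfill$\Box$

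\medskip
Put $K:=[0,1]$ and $j(a):=(1+a)^{-1}$ for $a\in Q$.

\begin{lmma}\label{image}
For every $a\in Q$, we have $T_a(K)=[0,j(a)]\subset K$.
\end{lmma}
\textit{Proof.} Let $c\in\Omega$. By (J3), inversion exchanges $(0,c]$ and $c^{-1}+Q$. Also $(0,c]$ is dense in $[0,c]$, since it contains $(1-t)w+tc$ whenever $w\in[0,c]$ and $0<t\le1$. By (\ref{inverse}), the restriction of $T_a$ to $(0,1]$ is the composite of the bijections
\[
(0,1]\ \xrightarrow{\ \text{invert}\ }\ 1+Q\ \xrightarrow{\ +a\ }\ 1+a+Q\ \xrightarrow{\ \text{invert}\ }\ (0,j(a)].
\]
As $K$ is compact and $T_a$ is continuous, taking closures gives $T_a(K)=[0,j(a)]$. This lies in $K$ because $j(a)\le1$. \hfill$\Box$

\begin{thm}[Sundar]\label{main}
Let $V$ be a finite dimensional real Euclidean Jordan algebra with cone of squares $Q$, and let $X:=[-1,1]$ carry the subspace topology. Formula (\ref{formula}), for $u\in X$ and $a\in\Omega$, extends uniquely to an injective action of $Q$ on $X$. With this action, $X$ is the Wiener-Hopf compactification of $Q$.
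\end{thm}
\textit{Proof.} By Proposition \ref{identities}(1) and Lemmas \ref{injective} and \ref{image}, $w\cdot a:=T_a(w)$ is an injective action of $Q$ on $K$. The homeomorphism $u\mapsto\widetilde{u}$ from $X$ onto $K$ transfers it to the action
\[
u\boxplus a:=1-2T_a(\widetilde{u})
\]
on $X$. For $a\in\Omega$ this is (\ref{formula}), by Proposition \ref{identities}(3). The extension is unique because $\Omega$ is dense in $Q$. It remains to check Definition \ref{definition} for $K$.

We first show that, for $w\in K$ and all $a,b\in Q$,
\begin{equation}\label{test}
a-b\in A_w\iff T_a(w)\le j(b).
\end{equation}
By Lemma \ref{image}, the right side says that $T_a(w)\in T_b(K)$, so it implies the left side. Conversely, suppose that $a-b=a'-b'$ and $T_{a'}(w)=T_{b'}(z)$ with $a',b'\in Q$ and $z\in K$. As in \cite[Section 3]{RS15}, we compute
\[
T_{b'}T_a(w)=T_bT_{a'}(w)=T_bT_{b'}(z)=T_{b'}T_b(z)
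\]
and cancel $T_{b'}$. Thus $T_a(w)=T_b(z)\le j(b)$.

\smallskip
\noindent(C1) For $a\in Q$, we have
\begin{equation}\label{open}
\bigcup_{b\in\Omega}T_{a+b}(K)=\bigcup_{b\in\Omega}[0,j(a+b)]=\{w\in K:w<j(a)\}.
\end{equation}
The second equality holds because $j(a+b)<j(a)$ for $b\in\Omega$, while $j(a+\varepsilon1)\to j(a)$ as $\varepsilon\downarrow0$. The last set is open in $K$.

\smallskip
\noindent(C2) Since $T_a(1)=j(a)$, the orbit of the point $1\in K$ is $j(Q)=(0,1]$, which is dense in $K$. By (\ref{test}), $a-b\in A_1$ if and only if $j(a)\le j(b)$, that is, $a\ge b$. So $A_1=Q$.

\smallskip
\noindent(C3) For $p\in\Omega$, we have $j(p^{-1})=T_1(p)$ by (\ref{inverse}). Hence (\ref{test}) and Lemma \ref{injective} give
\[
1-p^{-1}\in A_w\iff T_1(w)\le T_1(p)\iff w\le p.
\]
If $A_w=A_z$, then $w$ and $z$ therefore have the same upper bounds in $\Omega$. Taking $p=z+\varepsilon1$ and letting $\varepsilon\downarrow0$, we get $w\le z$. By symmetry, $w=z$. \hfill$\Box$

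\begin{rmrk}\rm
The case $a=0$ of (\ref{open}) says that $X\boxplus\Omega=\{u\in X:u>-1\}$. This and Theorem \ref{main} are all that Sundar needs about the action to deduce that $\mathcal{W}(Q)$ has trivial $K$-theory \cite[Corollary 3.8]{Sun17}. That deduction is unchanged.
\end{rmrk}

The proof of the theorem is complete. We close by showing that the boundary computation of \cite{Sun17} and the link with the model of \cite{MR82} can also be recovered quickly. Only here do idempotents appear.

Let $e$ be an idempotent and $f:=1-e$. By \cite[IV.1]{FK94}, $P(f)$ is a projection onto a Euclidean Jordan subalgebra $V_f$ with identity $f$, and $eV_f=0$. For $s\in V_f$, one has $P(s)=P(f)P(s)P(f)$ and $P(s)e=0$. Write $y^{[-1]}$ for the inverse of $y$ in $V_f$, and set
\[
i(e,x):=1-2(f+x)^{[-1]}\qquad(x\in Q\cap V_f).
\]
By the spectral theorem, each $u\in X$ equals $i(e,x)$ for exactly one pair $(e,x)$; the idempotent $e$ is the spectral idempotent of $u$ for the eigenvalue $1$.

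\begin{crlre}
For $a\in Q$, we have
\[
i(e,x)\boxplus a=i(e,x+P(f)a),\qquad A_{i(e,x)}=\{g\in V:x+P(f)g\ge0\}.
\]
The map $u\mapsto1_{-A_u}$ is a $Q$-equivariant homeomorphism from $X$ onto the weak$^*$ closure of $\{1_{x-Q}:x\in Q\}$ in $L^\infty(V)$.
\end{crlre}
\textit{Proof.} Let $w:=(f+x)^{[-1]}$ and $s:=\sqrt{w}\in V_f$. Then $c:=P(s)a=P(s)P(f)a$ lies in $Q\cap V_f$, so $(1+c)^{-1}=e+(f+c)^{[-1]}$. Since $P(s)e=0$, formula (\ref{T}), followed by (\ref{inverse}) in the algebra $V_f$, gives
\[
T_a(w)=P(s)\big(f+P(s)P(f)a\big)^{[-1]}=\big(f+x+P(f)a\big)^{[-1]}.
\]
This is the first formula. It shows that $i(e,x)\boxplus a=i(e',y)\boxplus b$ exactly when $e'=e$ and $y=x+P(f)(a-b)$, which yields the second. In particular, each $A_u$ is a closed convex set containing $Q$, and $A_{u\boxplus a}=A_u-a$.

For continuity we follow the proof of \cite[Theorem 4.3]{RS15}. Let $u_n\to u$ in $X$ and $g=a-b$ with $a,b\in Q$. If $g\notin A_u$, then (\ref{test}) shows that $g\notin A_{u_n}$ for large $n$. If $g$ is interior to $A_u$, then $T_a(\widetilde{u})\le j(b+\varepsilon1)<j(b)$ for some $\varepsilon>0$, so $g\in A_{u_n}$ for large $n$. The boundary of a convex set is null, so dominated convergence gives $1_{-A_{u_n}}\to1_{-A_u}$ in the weak$^*$ topology.

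The map is injective by (C3), because closed convex sets with non-empty interior that agree almost everywhere are equal. It sends the dense set $\{i(0,x):x\in Q\}$ onto $\{1_{x-Q}:x\in Q\}$. The compactness of $X$ now gives the result. \hfill$\Box$

\begin{thebibliography}{Sun17}

\bibitem[AD69]{AD69}
W.~N. Anderson, Jr. and R.~J. Duffin, \emph{Series and parallel addition of matrices}, J. Math. Anal. Appl. \textbf{26} (1969), 576--594.

\bibitem[AJ07]{AJ07}
A. Alldridge and T.~R. Johansen, \emph{Spectrum and analytical indices of the $C^*$-algebra of Wiener-Hopf operators}, J. Funct. Anal. \textbf{249} (2007), 425--453.

\bibitem[Drn18]{Drn18}
R. Drnov\v{s}ek, \emph{On order automorphisms of the effect algebra}, Acta Sci. Math. (Szeged) \textbf{84} (2018), 431--437.

\bibitem[FK94]{FK94}
J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, New York, 1994.

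\bibitem[HN95]{HN95}
J. Hilgert and K.-H. Neeb, \emph{Wiener-Hopf operators on ordered homogeneous spaces. I}, J. Funct. Anal. \textbf{132} (1995), 86--118.

\bibitem[LL00]{LL00}
J.~D. Lawson and Y. Lim, \emph{Compactification structure and conformal compressions of symmetric cones}, J. Lie Theory \textbf{10} (2000), 375--381.

\bibitem[Loo75]{Loo75}
O. Loos, \emph{Jordan pairs}, Lecture Notes in Mathematics 460, Springer, Berlin, 1975.

\bibitem[MR82]{MR82}
P.~S. Muhly and J.~N. Renault, \emph{$C^*$-algebras of multivariable Wiener-Hopf operators}, Trans. Amer. Math. Soc. \textbf{274} (1982), 1--44.

\bibitem[Nic87]{Nic87}
A. Nica, \emph{Some remarks on the groupoid approach to Wiener-Hopf operators}, J. Operator Theory \textbf{18} (1987), 163--198.

\bibitem[RS15]{RS15}
J. Renault and S. Sundar, \emph{Groupoids associated to Ore semigroup actions}, J. Operator Theory \textbf{73} (2015), 491--514.

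\bibitem[RW19]{RW19}
M. Roelands and M. Wortel, \emph{Order isomorphisms on order intervals of atomic JBW-algebras}, arXiv:1911.03742, 2019.

\bibitem[Sun15]{Sun15}
S. Sundar, \emph{Toeplitz algebras associated to endomorphisms of Ore semigroups}, arXiv:1503.00828, 2015.

\bibitem[Sun17]{Sun17}
S. Sundar, \emph{On the Wiener-Hopf compactification of a symmetric cone}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1141--1151. Statement numbers refer to arXiv:1606.03210.

\end{thebibliography}

\end{document}
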